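# Optimal Trade-offs Between Anharmonicity and Charge Dispersion in Superconducting Qubit Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A superconducting qubit should be strongly anharmonic and insensitive to offset charge, but the rules used to balance these demands come from approximate models of particular circuits. Here, we prove nonperturbative limits for arbitrary networks of Josephson junctions and capacitors. At fixed positive relative anharmonicity, the exponent that suppresses charge dispersion grows at most as the 3/4 power of the total Josephson energy, and this power is attained. For a quarton with $N$ array junctions, we prove that the exponent is asymptotically linear in $N$ and find the largest slope that any network allows. At the parameters of the original proposal, shunting each junction separately comes within 3% of this limit and raises the slope 4.6-fold.

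---

Superconducting qubits have been built in many forms, among them the Cooper-pair box [1], the persistent-current flux qubit [2], the transmon [3], the fluxonium [4] and the capacitively shunted flux qubit [5]. Each strikes its own balance between anharmonicity and charge dispersion. Yan *et al.* [6] collected these designs in the generalized flux qubit (GFQ), where a principal junction is shunted by a capacitor and by $N$ junctions that are $\gamma$ times larger. At half flux and $\gamma=N$ the potential is quartic. This "quarton" has an anharmonicity of about one third of its frequency, and its simulated charge dispersion was fitted by $\sqrt{16E_JE_C}\exp(-\sqrt{N^{5/2}E_J/7E_C})$. Quartic potentials also underlie an earlier rf-SQUID proposal [7], the unimon [8] and quarton couplers [9].

The design rules now available are approximate or numerical. Anharmonicities are obtained from single-mode reductions [10] or perturbation theory [11]. Charge dispersions are obtained from phase-slip theory [12], which has been tested experimentally [13], or from many-body simulation [14]. Closest to our work, Mizel and Yanay [15] optimized $N$ in a tight-binding approximation. They found an exponent linear in $N$ and mentioned giving each array junction its own capacitor. None of these studies determines whether a different circuit could do better.

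In this work, we answer that question with two inequalities for the full multimode Hamiltonian. The first bounds the anharmonicity in terms of the frustrated junctions alone. The second shows that the ground level of any circuit is at least as charge sensitive as a transmon formed from any cut of the circuit. Together they give an optimal trade-off law, Eq. (10). For the GFQ we also prove converse bounds, which identify the best capacitor layout. The proofs adapt duplicated variables [16,17], Lieb's spin-reflection argument [18] and Agmon's method [19].

Consider nodes $0,\dots,N$ with $2\pi$-periodic phases $\theta_k$, where $\theta_0=0$. Junction $j$ has Josephson energy $J_j$, flux offset $f_j$, and phase $\varphi_j=b_j\cdot\theta$ equal to the difference of two node phases. Capacitances $C_{kl}\ge0$ define a positive definite matrix through $\theta^TM\theta=\sum_{k<l}C_{kl}(\theta_k-\theta_l)^2$. With $n=-i\nabla$, $\mathsf K=e^2M^{-1}/2$ and offset charges $q$, the Hamiltonian is

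$$
H(q)=4(n-q)^T\mathsf K(n-q)-\sum_jJ_j\cos(\varphi_j+f_j).\tag{1}
$$

The charge dispersion of level $E_n$ is $\epsilon_n=\max_qE_n-\min_qE_n$. The frequency $\omega=E_1-E_0$ and the anharmonicity $\mathcal A=E_2-2E_1+E_0$ are taken at $q=0$, with $\hbar=1$. We write $J_{\rm tot}=\sum_jJ_j$.

We use three standard facts [20]. The ground state at $q=0$ is unique and positive. The diamagnetic inequality gives $E_0(q)\ge E_0(0)$. Finally, for a real periodic Lipschitz function $g$ of a phase difference $\varphi=b\cdot\theta$,

$$
\langle g\psi|H-E|g\psi\rangle=\mathrm{Re}\langle g^2\psi|H-E|\psi\rangle+4E_C^{\varphi}\langle\psi|g'^2|\psi\rangle .\tag{2}
$$

Here $E_C^\varphi=b^T\mathsf Kb$ is the charging energy of the capacitance measured between the two nodes.

**First, we bound the anharmonicity.** Let every $f_j$ be $0$ or $\pi$, so that $H(0)$ is symmetric under $\theta\to-\theta$. Assume that the first excited state is odd, as it is when a charge drive couples to the qubit transition. Call the junctions with $f_j=\pi$ frustrated, and denote their set by $F$. With $\ell_{jn}=\langle\psi_n|1-\cos\varphi_j|\psi_n\rangle$,

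$$
\mathcal A\le2\sum_{j\in F}J_j\,\ell_{j0}\,\ell_{j1}.\tag{3}
$$

In particular, no unfrustrated circuit has positive anharmonicity. This special case is a circuit analogue of the Dunlop–Newman inequality for rotators [21].

To prove Eq. (3), take two copies of the circuit and write their wavefunction as $G(\alpha,\beta)=\Psi(\alpha+\beta,\alpha-\beta)$. With normalized measure on the torus, this map is an isometry. Its range consists of the kernels that, as integral operators, commute with all translations by vectors in $\{0,\pi\}^N$. For real $G$ of unit norm, the two-copy energy is

$$
\mathcal E(G)=\mathrm{tr}\,\mathcal T(GG^T+G^TG)-2\sum_jJ_j\cos f_j\;\mathrm{tr}(G^TL_jGL_j),\tag{4}
$$

where $\mathcal T=2n^T\mathsf Kn$ and $L_j$ multiplies by $\cos(b_j\cdot\alpha)$. The reflection $\beta\to-\beta$ exchanges the copies. The reflection $\alpha\to-\alpha$ exchanges them and inverts both.

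Choose $\Psi=(\psi_1\otimes\psi_0+\psi_0\otimes\psi_1)/\sqrt2$, which has energy $E_0+E_1$. Its kernel has a singular-value decomposition $G=\sum_is_iu_iv_i^T$ with $u_i$ odd and $v_i$ even. The kernels

$$
P=(GG^T)^{1/2}=\sum_is_iu_iu_i^T,\qquad P'=(G^TG)^{1/2}=\sum_is_iv_iv_i^T
$$

have unit norm and commute with the same translations, so they are admissible trial states. Clearly $\mathcal E(P')\ge2E_0$. The state $P$ is antisymmetric in the copies and has even total parity. It is therefore built from pairs of distinct levels with equal parity, which excludes the pair $(0,1)$. Hence $\mathcal E(P)\ge E_0+E_2$.

The terms containing $\mathcal T$ cancel in $\mathcal E(P)+\mathcal E(P')-2\mathcal E(G)$. With $X_{ik}=\langle u_i|L_j|u_k\rangle$ and $Y_{ik}=\langle v_i|L_j|v_k\rangle$, we obtain

$$
\mathcal A\le-2\sum_jJ_j\cos f_j\,Q_j,\qquad Q_j=\sum_{ik}s_is_k(X_{ik}-Y_{ik})^2\ge0 .
$$

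The unfrustrated terms can be dropped. In the others, we apply $2s_is_k\le s_i^2+s_k^2$ to the $X^2$ and $Y^2$ terms and then use Bessel's inequality. This gives $Q_j\le\|L_jG-GL_j\|_2^2$. In the original variables, this squared norm is the expectation of $(1-\cos\varphi_j)\otimes(1-\cos\varphi_j)$ in $\Psi$. By parity it equals $\ell_{j0}\ell_{j1}$, which proves Eq. (3).

The bound can be expressed in design parameters. Suppose that $\mathcal A>0$, and that each $j\in F$ has $\ell_{j0}\le1$ and $4E_C^{\varphi_j}\le\omega$. Then

$$
\mathcal A\,\omega^2\le24\sum_{j\in F}J_j\,(E_C^{\varphi_j})^2.\tag{5}
$$

To see this, take any phase difference with $x=4E_C^\varphi/\omega\le1$. Put $\bar s=\langle\sin^2\varphi\rangle_0$ and $\bar c=\langle\cos\varphi\rangle_0$. Equation (2) with $g=\sin\varphi$ gives $\bar s\le x(1-\bar s)$. Every even excited state lies at least $2\omega$ above the ground state, so $g=\cos\varphi-\bar c$ gives $1-\bar s-\bar c^2\le x\bar s/2$. Thus

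$$
\bar c^{\,2}\ge\frac{1-x^2/2}{1+x}\ge(1-x/2)^2 ,
$$

and $\ell_0\le x/2$ whenever $\bar c\ge0$.

Next take $g=\sqrt2|\sin(\varphi/2)|$, for which $g'^2\le1/2$. The even function $g|\psi_1|$ has the same energy as $g\psi_1$. Its squared norm is $\ell_1$, and its squared overlap $o$ with $\psi_0$ is at most $\ell_0$. Equation (2) gives $\omega(\ell_1-o)-\omega o\le2E_C^\varphi$, so $\ell_1\le3x/2$. Inserting both estimates in Eq. (3) proves Eq. (5).

The same proof covers linear inductors, since a quadratic energy separates exactly in $\alpha$ and $\beta$. If $\varphi_j$ is an extended variable, $g=\varphi_j$ gives $\ell_{j0}\le x/2$ directly, and the two side conditions are unnecessary. Equation (5) therefore applies to the fluxonium and the multimode unimon. Its constant is within a factor of three of the best possible, because a weak $\pi$-biased junction in a low-impedance $LC$ circuit has $\mathcal A\omega^2\to8E_JE_C^2$.

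For circuits of the form (1), the side conditions can be removed at the cost of the constant. Let $E_C^{\max}$ be the largest $E_C^\varphi$ over all pairs of nodes. Then $\mathcal A>0$ implies

$$
\mathcal A\,\omega^2\le512\,J_{\rm tot}(E_C^{\max})^2.\tag{6}
$$

If $\omega<8E_C^{\max}$, this follows from $\mathcal A\le8J_{\rm tot}$, a consequence of Eq. (3). Otherwise $x\le1/2$ for every pair. We then shift node phases by $\pi$ as needed to make every $\langle\cos\theta_k\rangle_0$ nonnegative. This changes $F$ but preserves the spectrum and the parities. Now $\langle1-\cos\theta_k\rangle_0\le1/4$, and the triangle inequality for $e^{i\theta_k}-e^{i\theta_l}$ gives $\ell_{j0}\le1$ for every junction. So Eq. (5) applies.

**Second, we bound the charge dispersion**, now at arbitrary flux. A cut is a division of the nodes into a nonempty set $A$ and its nonempty complement. Let $J(A)$ and $C(A)$ be the total Josephson energy and capacitance that cross it, and let $E_C(A)=e^2/2C(A)$. We may assume $0\notin A$, and we write $v$ for the indicator vector of $A$. Let $e_A(\kappa)$ be the ground energy of the transmon $4E_C(A)(n-\kappa)^2-J(A)\cos t$. Then, for every $q$,

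$$
E_0(q)-E_0(0)\ge e_A(q\cdot v)-e_A(0).\tag{7}
$$

There is no approximation here, and a transmon gives equality.

The proof follows the comparison argument of Messager, Miracle-Solé and Pfister [17]. Let $V$ be the potential in Eq. (1). The Feynman–Kac formula reads

$$
Z(q)\equiv\langle1|e^{-\tau H(q)}|1\rangle=\mathbb E\Big[\cos(q\cdot\Delta\theta)\,e^{-\int_0^\tau V}\Big],
$$

where $\theta$ is a Brownian motion with covariance rate $8\mathsf K$, uniform starting point and total displacement $\Delta\theta$. Decompose it as $\theta=\eta+vt$, with $dt=v^TM\,d\theta/C(A)$ and independent uniform starting points. The increments of $t$ and $\eta$ are uncorrelated, hence independent, and $t$ has variance rate $8E_C(A)$. An independent copy $t'$ of $t$ generates the corresponding function $z(\kappa)$ of the transmon.

Set $\kappa=q\cdot v$ and condition on $\eta$. The junctions that do not cross the cut contribute a fixed positive weight. The remaining integrand of $Z(0)z(\kappa)-Z(q)z(0)$ is

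$$
\big[\cos\kappa\Delta t'-\cos(\kappa\Delta t+\xi)\big]\exp\int_0^\tau\sum_{j\in\rm cut}J_j\big[\cos(t+\xi_j)+\cos t'\big],
$$

where the number $\xi$ and the functions $\xi_j$ depend only on $\eta$. Write $t=\alpha+\beta$ and $t'=\alpha-\beta$, with $\alpha$ and $\beta$ independent, identically distributed and started uniformly on the circle. The two brackets become

$$
2\sin(\kappa\Delta\alpha+\xi/2)\sin(\kappa\Delta\beta+\xi/2),\qquad 2\cos(\alpha+\xi_j/2)\cos(\beta+\xi_j/2).
$$

When the exponential is expanded, every term is a positive multiple of $\Phi[\alpha]\Phi[\beta]$ for a real functional $\Phi$. Its expectation is a square. Therefore $Z(q)/Z(0)\le z(\kappa)/z(0)$.

An integer shift of $q$ changes neither side of Eq. (7), and we choose it so that the ground state of $H(q)$ overlaps the constant function. Taking logarithms and letting $\tau\to\infty$ then proves Eq. (7).

Let $S=\sqrt{8E_J/E_C}$ for a transmon. Its ground-level dispersion divided by $E_Ce^{-S}$ is a positive continuous function of $S\ge0$, asymptotic to $4\sqrt{2/\pi}\,S^{3/2}$ [3]. This function has a positive minimum $c_0$, so every cut gives

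$$
\epsilon_0\ge c_0E_C(A)\,e^{-S_A},\qquad S_A=\sqrt{8J(A)/E_C(A)}.\tag{8}
$$

Good cuts are found among level sets. Let $u$ be a function on the nodes with minimum 0 and maximum 1. Let $\delta_i$ be the gaps between its consecutive values, and $A_i$ the set of nodes above gap $i$. There are at most $N$ gaps and they sum to 1. Each difference $|u_k-u_l|$ is the sum of the gaps between the two nodes, so

$$
\sum_i\delta_i^2\,C(A_i)\le\sum_{k<l}C_{kl}(u_k-u_l)^2.\tag{9}
$$

The same holds with Josephson energies in place of capacitances.

**We can now state the trade-off law.** Consider any circuit (1) with $f_j\in\{0,\pi\}$, an odd first excited state and $a=\mathcal A/\omega>0$. With $\Lambda=J_{\rm tot}/\omega$ and the absolute constant $c_1=c_0/\sqrt{512}$,

$$
\boxed{\;\epsilon_0\ge\frac{c_1\,\omega\sqrt{a/\Lambda}}{(N+1)^2}\,\exp\!\Big[-27\sqrt{\ln(N+1)}\;\Lambda^{3/4}a^{-1/4}\Big].\;}\tag{10}
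$$

The transmon has exponent $8\Lambda$, but its relative anharmonicity vanishes as $1/\Lambda$. Equation (10) shows that holding $a$ fixed and positive lowers the power of $\Lambda$ from 1 to at most 3/4, whatever the topology. Adding nodes changes the bound on the exponent only by $\sqrt{\ln(N+1)}$.

For the proof, let $u$ be the electrostatic potential between the two nodes that define $E_C^{\max}$, and put $C_*=e^2/2E_C^{\max}$. The right side of Eq. (9) is then $C_*$, and the Cauchy–Schwarz inequality gives $\sum_i1/C(A_i)\ge1/C_*$. Sort these capacitances as $C_{(1)}\le C_{(2)}\le\cdots$. Since $\sum_{p=1}^N1/(p+1)\le\ln(N+1)$, some $p$ satisfies

$$
C_{(p)}\le(p+1)\ln(N+1)\,C_* .
$$

The $p$ cuts of smallest capacitance are nested, and they divide the nodes into $p+1$ layers. Each layer, regarded as a cut, has capacitance at most $2C_{(p)}$. The Josephson energies of these cuts sum to at most $2J_{\rm tot}$. One layer $A$ therefore has

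$$
S_A^2\le32\ln(N+1)\,J_{\rm tot}/E_C^{\max},\qquad E_C(A)\ge E_C^{\max}/(N+1)^2 .
$$

Equation (6) gives $E_C^{\max}\ge\omega\sqrt{a/512\Lambda}$. Substitution in Eq. (8) proves Eq. (10).

A much tighter limit holds when the effective parameters are prescribed, as they are in Ref. [6]. Let a principal junction $E_J$ join nodes $0$ and $N$. Shunt it by any connected junction network and any capacitor network on the same $N+1$ nodes. The inductive energy $E_L$ is the minimum of $\sum_jJ_j(b_j\cdot u)^2$, summed over the shunt junctions, subject to $u_0=0$ and $u_N=1$. The minimizer is the profile of the qubit mode, and it defines $C_\Sigma=u^TMu$ and $E_C=e^2/2C_\Sigma$. For all such circuits,

$$
\epsilon_0\ge\frac{8c_0E_J}{S_*^2}\,e^{-S_*},\qquad S_*=\sqrt{\frac{8N(NE_L+E_J)}{E_C}}.\tag{11}
$$

Indeed, put $\sigma=\sum_i\delta_i^2\ge1/N$. Equation (9) gives $\sum_i\delta_i^2C(A_i)\le C_\Sigma$ and $\sum_i\delta_i^2J(A_i)\le E_L+\sigma E_J$. By Cauchy–Schwarz, one of the cuts has

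$$
J(A)C(A)\le(E_L+\sigma E_J)C_\Sigma/\sigma^2\le N(NE_L+E_J)C_\Sigma .
$$

Thus $S_A\le S_*$. Since $J(A)\ge E_J$, Eq. (8) gives Eq. (11).

**To show that these limits can be reached**, we turn to the GFQ ring and use the array phases $\varphi_1,\dots,\varphi_N$ as coordinates, with $\phi=\sum_i\varphi_i$. Let each array junction be shunted by a total capacitance $C_a$ and the principal junction by $C_p$, and put $E_{Ca}=e^2/2C_a$. Then $E_L=\gamma E_J/N$, $C_\Sigma=C_p+C_a/N$ and $E_C^{\varphi_i}\le E_{Ca}$. We compare two layouts, where $C_J$ is the self-capacitance of the principal junction:

- The *lumped* layout of Ref. [6] has $C_p=C_J+C_{\rm sh}$ and $C_a=\gamma C_J$.
- The *distributed* layout, suggested in Ref. [15], has $C_p=C_J$ and $C_a=\gamma C_J+NC_{\rm sh}$.

They have the same $E_J$, $E_L$ and $E_C$, and hence the same one-dimensional Hamiltonian.

We need an upper bound on $\epsilon_n$. Fix an energy window $W>0$ and put $E_*=E_0(0)+W$. Suppose that $H(q)-E_*\ge w(\varphi_i)$ for all $i$ and $q$, where $w\ge-B$ is continuous, even, and nondecreasing on $[0,\pi]$. With $w_+=\max(w,0)$, define

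$$
\rho(\varphi)=\int_0^{|\varphi|}\!\sqrt{\frac{w_+}{4E_{Ca}}},\quad S=2\rho(\pi),\quad w_*=\frac{E_{Ca}(S-2)^2}{\pi^2},\quad r=(n+1)B\exp(2-S).
$$

If $S>2$, $w_*\ge\max(W,2r)$ and $E_n(0)+4Nr\le E_*$, then

$$
\epsilon_n\le4Nr.\tag{12}
$$

To prove this, let $D$ be the strip $\rho(\varphi_i)>S/2-1$. Monotonicity gives $\rho\le\pi\sqrt{w/4E_{Ca}}$ there, so $w\ge w_*$ on $D$. Apply Eq. (2) with $g=\exp\min(\rho,S/2-1)$ to an eigenstate of energy at most $E_*$. The derivative term cancels the positive part of $wg^2$ outside $D$, and $g=1$ wherever $w\le0$. What remains is $\langle w1_D\rangle\le B\exp(2-S)$.

Now suppose $E_n(q)\le E_*$. By Cauchy–Schwarz, every unit vector $\psi$ in the span of the lowest $n+1$ states satisfies

$$
\langle w1_D\rangle_\psi\le r,\qquad\|1_D\psi\|^2\le r/w_*,\qquad\|1_D(E_n-H)\psi\|^2\le W^2r/w_* .
$$

Take $\chi=\min(1,S/2-\rho)$, which equals 1 outside $D$. Since $\langle\psi|H-E_n|\psi\rangle\le0$, Eq. (2) gives

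$$
\langle\chi\psi|H-E_n|\chi\psi\rangle\le Wr/w_*+r\le2r,\qquad\|\chi\psi\|^2\ge1/2 .
$$

The function $\chi$ vanishes at $\varphi_i=\pm\pi$. Hence $e^{i\delta\varphi_i}\chi\psi$ is a valid trial state, with unchanged energy, when $q_i$ is shifted by any $\delta$. By the min–max principle, such a shift raises $E_n$ by at most $4r$. Any $q$ is reached from $0$ in $N$ shifts, so $E_n(q)\le E_*$ everywhere. Any two offset vectors are also joined by $N$ shifts, which proves Eq. (12).

Our first choice of $w$ is valid for every $N$, $\gamma$ and flux. Write each junction energy as $J(1-\cos)$, and let $H'$ be the Hamiltonian with the Josephson terms of junction $i$ and of the principal junction removed. Its ground state $\psi'$ at $q=0$, of energy $E'$, is independent of $\varphi_i$. The diamagnetic inequality gives $H(q)\ge E'+\gamma E_J(1-\cos\varphi_i)$.

Multiplying $\psi'$ by a transmon ground state in $\varphi_i$ gives a trial state for $H(0)$. Since $1-\cos\varphi\le\varphi^2/2$, it shows that $E_0(0)\le E'+\Omega/2+2E_J$, where $\Omega=\sqrt{8\gamma E_JE_{Ca}}$. We may therefore take

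$$
w=\gamma E_J(1-\cos\varphi)-B,\qquad B=2E_J+\Omega/2+W.\tag{13}
$$

With $m=1-B/(2\gamma E_J)>0$, this gives $S=\sqrt{8\gamma E_J/E_{Ca}}\;I(m)$, where

$$
I(m)=\int_0^{\pi/2}\!\sqrt{(m-\cos^2x)_+}\,dx\ge\frac{\pi m}{4}\Big(1+\frac m8+\frac{3m^2}{64}\Big).\tag{14}
$$

The inequality follows by substituting $\cos x=\sqrt m\sin y$ and truncating a series of positive terms.

Now set $\gamma=N$ and let $N$ grow at fixed $E_J$, $C_J$, $C_{\rm sh}$ and $W$. Then $1-m=O(1/N)$. The estimate $\sqrt{(s^2-b)_+}\ge s-\min(s,b/s)$, with $s=\sin x$ and $b=1-m$, gives $I=1-O(N^{-1}\ln N)$. In the opposite direction, apply Eq. (8) to the cut through the principal junction and one array junction. It has $J(A)=(N+1)E_J$ and $C(A)=C_a+C_p$. The two bounds match:

$$
\ln\frac{E_J}{\epsilon_0}=N\sqrt{\frac{8E_J}{E_C}}\sqrt{1-\frac{C_p}{C_\Sigma}}+O(\ln N).\tag{15}
$$

This confirms the phase-slip estimate [12] for the full Hamiltonian, and it excludes an $N^{5/4}$ law for $\epsilon_0$ at large $N$.

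By Eq. (11), no network has a slope above $\sqrt{8E_J/E_C}$, and Eq. (15) approaches this value as $C_p/C_\Sigma\to0$. For the values $C_J=1$ fF and $C_{\rm sh}=20$ fF simulated in Ref. [6], the lumped layout reaches 21% of the limit. The distributed layout reaches 97.7%, a gain of $\sqrt{21}\approx4.6$ in the exponent.

Short arrays call for a second choice of $w$. At $\gamma=N\ge2$ and half flux, put $z_0=1$, $z_k=e^{i(\varphi_1+\dots+\varphi_k)}$ and $d_k=z_k-z_{k-1}$, and let $\bar d$ be the mean of the $d_k$. Up to a constant, the potential is

$$
V=E_J\Big[N\sum_k(1-\cos\varphi_k)-(1-\cos\phi)\Big]=\frac{NE_J}{2}\sum_k|d_k-\bar d|^2.\tag{16}
$$

Consecutive chords of a circle can be equal vectors only if they vanish, so $V$ has a single zero on the torus. Moreover, $\sum_k|d_k-\bar d|^2\ge\frac{N}{N-1}|d_1-\bar d|^2$ and $N|d_1-\bar d|\ge|Nz_1-(N-1)|-1$. By permutation symmetry, for every $i$,

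$$
V\ge V_1(\varphi_i)\equiv\frac{E_J}{2(N-1)}\Big[\sqrt{1+4N(N-1)\sin^2(\varphi_i/2)}-1\Big]^2.\tag{17}
$$

We first check that the layout does not affect the qubit levels. Fix $N$ and the capacitance ratios, set $E_J=1$, and let $\mu=\sqrt{E_C/E_J}\to0$. With $y_k=\varphi_k-\phi/N$, the kinetic energy separates in $\phi$ and $y$. Since $\sum_ky_k=0$, the expansion of Eq. (16) is

$$
V=\Big[\tfrac N2|y|^2+\tfrac1{24}(1-N^{-2})\phi^4\Big]\big[1+O(|\varphi|^2)\big].
$$

Localize with a partition of unity at radius $\mu^{1/5}$, which costs $O(\mu^{8/5})$ in energy [22]. Outside this radius, $V\gtrsim\mu^{4/5}\gg\mu$. Inside, the offsets can be gauged away, and $H$ lies between two separable operators whose potentials differ by a factor $1+O(\mu^{2/5})$. Their low eigenfunctions have widths $\mu^{1/3}$ and $\mu^{1/2}$, so cutting them off has a negligible effect.

The transverse zero-point energy is $O(\mu)$ and is thus fixed to within $O(\mu^{7/5})$. Transverse excitations cost an energy of order $\mu$, whereas the quartic level spacings are of order $\mu^{4/3}$. The min–max principle gives, for both layouts,

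$$
E_n-E_0=(\lambda_n-\lambda_0)\Big[\tfrac23(1-N^{-2})E_JE_C^2\Big]^{1/3}[1+o(1)].\tag{18}
$$

Here $\lambda_{0,1,2}=1.0604,\ 3.7997,\ 7.4557$ are the lowest eigenvalues of $-\partial_x^2+x^4$ [6]. At $q=0$ the argument applies within each parity sector, so the first excited state is odd. Both layouts have $a\to0.335$ and $\mathcal A\omega^2\simeq4.59(1-N^{-2})E_JE_C^2$.

We now use Eq. (12) with $W=\mu E_J$ and $w=V_1-E_*$, where $E_*=O(\mu E_J)$. Dropping the 1 under the square root in Eq. (17) and integrating gives, for $n=0,1,2$,

$$
\liminf_{\mu\to0}\frac{\ln(E_J/\epsilon_n)}{\sqrt{8E_J/E_C}}\ge\sqrt{1-\frac{C_p}{C_\Sigma}}\left(N-\frac\pi4\sqrt{\frac N{N-1}}\right).\tag{19}
$$

Since $\Lambda\propto\mu^{-4/3}$, the exponent grows as $\Lambda^{3/4}$. **The power in Eq. (10) is therefore optimal.**

Equation (11) limits the ratio in Eq. (19), for $n=0$, to $\sqrt{N(N+1)}$ in any network. For $C_p\ll C_\Sigma$, the distributed ring thus falls short of the best possible circuit by less than the contribution of two junctions. In the lumped layout, the cut around a single island limits the ratio to $2N\sqrt{C_J/C_\Sigma}$. At $C_{\rm sh}=20\,C_J$, the distributed layout has a strictly larger exponent for every $N\ge2$.

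Table I evaluates the bounds at the parameters simulated in Ref. [6]. With four array junctions, the distributed layout has a qubit-frequency dispersion of at most 3.4 Hz. The fit of Ref. [6] gives 650 kHz at $N=4$ and 800 Hz at $N=6$.

| $N$ | Lumped: fit of Ref. [6] (Hz) | Lumped: floor on $\epsilon_0$ (Hz) | Distributed: $S\ge$ | Distributed: $\epsilon_0+\epsilon_1\le$ (Hz) |
|---|---|---|---|---|
| 4 | $6.5\times10^{5}$ | $\approx9\times10^{1}$ | 29.4 | $3.4$ |
| 5 | $2.5\times10^{4}$ | $\approx0.3$ | 41.3 | $3\times10^{-5}$ |
| 6 | $8.0\times10^{2}$ | $\approx1\times10^{-3}$ | 53.2 | $3\times10^{-10}$ |
| 8 | $0.54$ | $\approx1\times10^{-8}$ | 77.1 | $2\times10^{-20}$ |

**TABLE I.** Closed-form values for $\gamma=N$, $E_J/h=19.87$ GHz, $C_J=1$ fF and $C_{\rm sh}=20$ fF. The floor is Eq. (7) for a single-island cut, evaluated with the large-$S$ transmon formula. The last two columns use Eqs. (12)–(14) with $W/h=10$ GHz, $B/h=55.8$ GHz and $\sqrt{8\gamma E_J/E_{Ca}}=13.127N$. The bound on $\epsilon_0$ is unconditional. The bound on $\epsilon_1$ requires a qubit frequency below 9.9 GHz, and the leading term of Eq. (18) gives about 6 GHz.

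The gain has a cost. At $N=4$ the total capacitance rises from 37 to 337 fF, and the array modes drop to about 12 GHz. Much of this cost is unavoidable. In a ring, every island cut has exponent at least $S$ only if the total capacitance is at least $(N-1)e^2S^2/(64\gamma E_J)$. At large $N$, this is a quarter of what the distributed layout uses.

Our results also have limits. The lower bounds on dispersion concern the ground level and do not exclude a cancellation between levels in the transition frequency. They do not cover circuits whose islands are shorted by linear inductors. The numerical constants in Eqs. (6) and (10) are not optimized, and Eq. (18) is asymptotic. We report no simulations or measurements, and we make no claim about $T_1$.

To conclude, the two design rules of the GFQ framework have rigorous counterparts for arbitrary junction–capacitor circuits. Positive anharmonicity is limited by the frustrated junctions, and charge protection is limited by the weakest cut. These constraints fix the optimal power $\Lambda^{3/4}$ and the optimal exponent per junction, $\sqrt{8E_J/E_C}$ in the quarton regime. The lumped quarton attains the power but, at the parameters of Ref. [6], only a fifth of the slope. Distributing its shunt capacitor recovers nearly all of the slope without changing the leading-order frequency or anharmonicity.

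---

[1] Y. Nakamura, Yu. A. Pashkin, and J. S. Tsai, Nature **398**, 786 (1999).

[2] T. P. Orlando *et al.*, Phys. Rev. B **60**, 15398 (1999).

[3] J. Koch *et al.*, Phys. Rev. A **76**, 042319 (2007).

[4] V. E. Manucharyan, J. Koch, L. I. Glazman, and M. H. Devoret, Science **326**, 113 (2009).

[5] F. Yan *et al.*, Nat. Commun. **7**, 12964 (2016).

[6] F. Yan *et al.*, *Engineering Framework for Optimizing Superconducting Qubit Designs*, arXiv:2006.04130.

[7] A. B. Zorin and F. Chiarello, Phys. Rev. B **80**, 214535 (2009).

[8] E. Hyyppä *et al.*, Nat. Commun. **13**, 6895 (2022).

[9] Y. Ye, K. Peng, M. Naghiloo, G. Cunningham, and K. P. O'Brien, Phys. Rev. Lett. **127**, 050502 (2021).

[10] D. G. Ferguson, A. A. Houck, and J. Koch, Phys. Rev. X **3**, 011003 (2013).

[11] S. E. Nigg *et al.*, Phys. Rev. Lett. **108**, 240502 (2012); Z. K. Minev *et al.*, arXiv:2010.00620.

[12] K. A. Matveev, A. I. Larkin, and L. I. Glazman, Phys. Rev. Lett. **89**, 096802 (2002).

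[13] V. E. Manucharyan *et al.*, Phys. Rev. B **85**, 024521 (2012); M. T. Randeria *et al.*, PRX Quantum **5**, 030341 (2024).

[14] A. Di Paolo *et al.*, npj Quantum Inf. **7**, 11 (2021); J. Lin *et al.*, arXiv:2512.05851.

[15] A. Mizel and Y. Yanay, *Right-sizing fluxonium against charge noise*, arXiv:1910.01090.

[16] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[17] A. Messager, S. Miracle-Solé, and C.-E. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[18] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[19] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[20] B. Simon, *Functional Integration and Quantum Physics* (Academic Press, 1979); H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987).

[21] F. Dunlop and C. M. Newman, Commun. Math. Phys. **44**, 223 (1975).

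[22] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
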